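\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{6pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
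\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\pagestyle{plain}
\title{Murphy's Law by blowing up and slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vakil proved that every singularity of finite type over $\Z$ occurs, up to smooth parameters, on the moduli spaces of smooth projective curves in projective space, surfaces of general type, plane curves with nodes and cusps, stable sheaves, and several other kinds of object. We give a short proof of his whole theorem.

We write the equations of the singularity as a configuration of linear spaces in $\PP^2\times\PP^s$. Two blow-ups turn the configuration into a smooth rational variety whose deformation space is exactly the given singularity. General hypersurface sections of this variety are the required varieties of general type. The proof uses neither abelian covers nor the general position arguments of Mn\"ev's Universality Theorem, and the construction is the same in every characteristic.
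\end{abstract}
\maketitle
\tableofcontents

{\parskip=6pt

\section{Introduction}

Two pointed schemes have the same {\em singularity type} if they are joined by a chain of smooth morphisms of pointed schemes, with arrows in either direction. The type of a point of an algebraic stack is read off from a smooth chart. Following Vakil \cite{vakil}, a class of moduli spaces satisfies {\em Murphy's Law} if each singularity type of finite type over $\Z$ is found on one of them. Our purpose is to give a simpler proof of his theorem. We keep the labels of its 2004 version.

\tpoint{Main Theorem (Vakil)}\label{main}
{\em Murphy's Law is satisfied by each of the following.
\begin{enumerate}
\item[{\bf M1a.}] Hilbert schemes of smooth curves in projective space.
\item[{\bf M1b.}] Spaces of maps from smooth curves to projective space, and therefore Kontsevich's spaces.
\item[{\bf M1c.}] The spaces $\mathcal{G}^r_d$ of curves equipped with a $g^r_d$.
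\item[{\bf M2a--c.}] For smooth surfaces with very ample canonical bundle: {\rm (a)} their versal deformation spaces, {\rm (b)} the moduli stack of those with reduced automorphism group, {\rm (c)} their coarse moduli space.
\item[{\bf M2d.}] Hilbert schemes of smooth surfaces in $\PP^5$, and of surfaces in $\PP^4$.
\item[{\bf M3a--c.}] The analogues of {\bf M2a--c} in each dimension $n\geq 2$.
\item[{\bf M4.}] Chow varieties of smooth curves in projective space and of smooth surfaces in $\PP^5$, for seminormal singularity types.
\item[{\bf M5a.}] Spaces of simply branched covers of $\PP^2$, away from characteristics $2$ and $3$.
\item[{\bf M5b.}] Severi varieties of plane curves with given numbers of nodes and cusps, away from characteristics $2$ and $3$.
\item[{\bf M6.}] Moduli spaces of stable sheaves.
\item[{\bf M7.}] Versal deformation spaces of isolated normal Cohen--Macaulay threefold singularities.
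\end{enumerate}}

All moduli spaces are taken over $\Z$, or over $\Z[1/6]$ in {\bf M5}. As in \cite{vakil}, their existence is part of the background. To say that a versal deformation space has the type of $(T,t)$ means that the object is the fibre at $t$ of a family over $T$ that is formally versal at $t$.

\bpoint{Philosophy}
It is easy to express polynomial equations as incidences between points and lines, provided that points may coincide and may lie on lines by accident. In Vakil's proof such accidents must be prevented, because the points are to be blown up in the plane. We allow them, and separate the configuration in a second projective space, which has one marked point for each incidence that we wish to impose. In the product, exactly the intended incidences remain.

The price is a variety of large dimension. But a sufficiently ample divisor in a variety of dimension at least $3$ remembers the deformations of that variety, so we can slice down to any dimension $n\geq 2$. Adjunction makes the canonical bundle very ample. The table compares the two proofs.

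\begin{center}
\small
\begin{tabular}{|l|l|l|}\hline
{\em Task} & {\em In \cite{vakil}, completed by \cite{lv}} & {\em Here}\\ \hline
encode the equations & arrangements without accidents & any arrangement (\ref{staudt})\\
forget the marked data & $(\Z/2)^3$- or $(\Z/3)^3$-covers & two blow-ups (\ref{rational})\\
make $K$ very ample & analysis of the eigenspaces & adjunction (\ref{slice})\\
reach dimension $n>2$ & products with curves & slice fewer times (\ref{pfM3})\\ \hline
\end{tabular}
\end{center}

From surfaces to the other moduli spaces we follow Vakil's route. He relies there on theorems of Fantechi--Pardini, Wahl and Schlessinger, and explains why their proofs extend beyond characteristic $0$. We prove what is needed directly, in mixed characteristic. Beyond textbook deformation theory, we quote only two theorems on fundamental groups (\ref{model}), the Matsusaka--Mumford theorem (\ref{pfM3}), and, for {\bf M4}, the comparison of Hilbert and Chow schemes (\ref{chow}).

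\bpoint{Notation and standard facts}
Fix an affine scheme $X$ of finite type over $\Z$, and a point of it, viewed as $\xi_0\in X(k)$ with $k$ algebraically closed. We must find the type of $(X,\xi_0)$ on each space in the list. Varieties are over $k$, and $\Theta_V$ is the tangent sheaf of $V$.

Let $\WW$ be $k$ in characteristic $0$, and the ring of Witt vectors of $k$ otherwise. Throughout, $(R,\fm)$ is an Artin local $\WW$-algebra with residue field $k$, and $R'\to R$ is a surjection of such algebras with kernel $(\eps)\cong k$. We write $\Def$ for the groupoid of deformations over these rings. A morphism of deformation problems is {\em smooth} if it has the lifting property for every $R'\to R$. Since $\WW$ is flat over $\Z$, this property detects smoothness at a $k$-point for morphisms of schemes or stacks locally of finite type over $\Z$. We use three familiar facts, each proved by induction on the length of $R$.

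\begin{enumerate}
\item[(D1)] If $F_R$ is an $R$-flat deformation of a coherent sheaf $F$ with $H^1(F)=0$, then $H^0(F_R)$ is $R$-flat and commutes with passage to quotients of $R$. In particular, sections lift. If $H^1(\oh_V)=0$, a line bundle on $V$ has at most one extension, up to isomorphism, to a deformation of $V$.
\item[(D2)] A map to an $R$-flat sheaf that is injective modulo $\fm$ is injective with flat cokernel. If it is bijective modulo $\fm$, it is bijective.
\item[(D3)] Say that a sheaf $\cA$ {\em controls} a deformation problem if liftings from $R$ to $R'$ exist locally, are locally isomorphic, and have automorphism sheaf $\cA$. A morphism of two such problems is smooth if it is surjective on $H^1(\cA)$ and injective on $H^2(\cA)$. It is an equivalence if, in addition, it is bijective on $H^0$ and $H^1$.
\end{enumerate}

For $V$ smooth, $\Def(V)$ is controlled by $\Theta_V$. For $Z\subset V$ smooth, $\Def(V,Z)$ is controlled by $\Theta_V\langle Z\rangle=\ker(\Theta_V\to N_{Z/V})$. For a line bundle $L$, $\Def(V,L)$ is controlled by the Atiyah extension of $\Theta_V$ by $\oh_V$. See \cite[Chapters 1 and 3]{sernesi}; the \v{C}ech arguments are the same over $\WW$ as over a field.

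\section{Earlier work, and a question}

\bpoint{Murphy's Law}
The name goes back to the informal law for Hilbert schemes in \cite[p.~18]{hm}, whose model is Mumford's nonreduced component \cite{mumford}. The precise formulation and Theorem~\ref{main} are due to Vakil, as is the method of passing from one moduli space to the next by smooth morphisms. His surfaces are abelian covers, and he controls their deformations and automorphisms through \cite{pardini, fp1, manetti1}.

\bpoint{Configurations}
Arithmetic with points and lines is von Staudt's. The universality theorem is Mn\"ev's \cite{mnev}, and Lafforgue \cite{lafforgue} gave a version for schemes. Vakil's proof needs a stricter version, which was later proved by Lee and Vakil \cite{lv}, with a separate treatment of characteristic $2$. We need only the weak form in which degenerate configurations are allowed. That form is due to Kapovich and Millson \cite{km}; we reprove it as Lemma~\ref{staudt}.

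\bpoint{Blow-ups and hypersurface sections}
Mumford \cite{mumford} already obtained an obstructed threefold by blowing up an obstructed curve. Lemma~\ref{blowup} is standard: see Horikawa \cite{horikawa}, and Liedtke--Satriano \cite{ls} for lifting problems. The closest precedent for Section~\ref{start} is the example of Achinger and Zdanowicz \cite{az}. They blow up the $\mathbb{F}_p$-points of $\PP^3$ and then the lines joining them, and deduce non-liftability from that of the configuration. The comparison between deformations of a variety and of an ample divisor is also classical. Manetti \cite{manetti2} used complete intersections in this way to construct obstructed irregular surfaces.

Our main contribution is the separating device of \ref{construction}, and the observation that with it these standard tools prove the whole theorem. Sources for the later steps are given where they are used.

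\bpoint{A question}
Theorem~\ref{rational} needs no smooth parameters, but slicing introduces many. Vakil asked whether they can be avoided. For surfaces with ample canonical bundle, the double point $\Spec\mathbb{C}[x]/(x^2)$ is realized exactly in \cite{bbp}. Can the varieties of Theorem~\ref{rational} be used to realize other singularities exactly on such surfaces?

\section{The starting point: a rational variety with prescribed deformations}\label{start}

Let $\Gamma$ be a finite simple bipartite graph, whose two kinds of vertices are called points and lines, with four of the points marked. Let $I_\Gamma$ be the $\Z$-scheme parametrizing the choices of a point or line $\Lambda_v\subset\PP^2$ for each vertex $v$, such that the marked points are the standard frame and $\Lambda_p\subset\Lambda_l$ for each edge $\{p,l\}$. Nothing else is required. In particular, different vertices may give the same point or line.

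\tpoint{Lemma (von Staudt, Kapovich--Millson)}\label{staudt}
{\em The scheme $X$ is isomorphic to an open subscheme of some $I_\Gamma$. We may assume that each vertex lies on at least two edges, that $\Gamma$ has three disjoint edges, and that the number of edges is as large as we wish.}

\bpf
The operation $c-ab$ and the constants $0,1$ generate negation, addition and multiplication. Introducing a variable for each intermediate result, we can therefore present $X$ in some $\A^N$ by equations
$$d=c-ab,$$
where each of $a,b,c,d$ is a variable, $0$ or $1$. Repetitions are allowed.

We build $\Gamma$ and the open subscheme together. Adjoining the line through two points that are distinct in every fibre does not change the scheme. Neither does adjoining the intersection of two lines that are distinct in every fibre. The frame consists of $(0,0)$, $(1,1)$ and the points at infinity of the two axes. From it we construct the line at infinity, the axes, the diagonal $y=x$, and the points $(1,0)$ and $(0,1)$. We can also draw a parallel to any finite line through any finite point.

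For each variable $a$, adjoin a point on the $y$-axis, restrict to the open set where it is a finite point $(0,a)$, and draw the horizontal line through it. The scheme is now $\A^N$.

Consider an equation $d=c-ab$. The line $y=a$ meets the diagonal at $(a,a)$, and the vertical line through that point meets $y=d$ at $(a,d)$. The line through $(1,0)$ and $(0,b)$ has slope $-b$, so its parallel through $(0,c)$ is $y=c-bx$. Add an edge between this line and the point $(a,d)$. This imposes exactly $d=c-ab$. Doing so for every equation, with new vertices each time, gives $X$.

Each vertex lies on at least two edges. The origin on the diagonal, and the point at infinity on each axis, give three disjoint edges. Repeating an equation adds more edges.
\epf

\bpoint{Construction}\label{construction}
Let $E$ be the set of edges, and put $s=|E|-2$. Label the $s+2$ points of the standard frame of $\PP^s$ as $o_e$, $e\in E$. Every proper subset of the frame is linearly independent, in every characteristic. Let $M_v\subset\PP^s$ be the span of the $o_e$ with $e\ni v$.

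Since $\Gamma$ has three disjoint edges, no two vertices meet all the edges. So for $u\neq v$, the intersection $M_u\cap M_v$ is $o_e$ if $e=\{u,v\}$ is an edge, and is empty otherwise. Likewise $o_e\in M_v$ only if $e\ni v$. Also $1\leq\dim M_v\leq s-1$.

Put $Y=\PP^2\times\PP^s$. In $Y\times X$ define
$$Z_v=\Lambda_v\times M_v\quad\text{for each vertex $v$},\qquad q_e=\Lambda_p\times o_e\quad\text{for each edge $e=\{p,l\}$}.$$
The $q_e$ are disjoint sections over $X$. The $Z_v$ are smooth over $X$, of positive relative dimension and of codimension at least $2$. Whatever accidents occur in $\PP^2$, the scheme $Z_u\cap Z_v$ is $q_e$ if $e=\{u,v\}$ is an edge, and is empty otherwise.

Blow up all the $q_e$. The strict transforms $Z'_v$ are then disjoint and smooth over $X$. Blow them up too. The result is a smooth projective family $\cW\to X$, whose construction commutes with base change. Its fibre $W$ at $\xi_0$ is a rational variety of dimension $|E|$.

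\tpoint{Theorem}\label{rational}
{\em Every deformation of $W$ over $R$ is isomorphic to $\cW_\xi$ for a unique $\xi\in X(R)$ lifting $\xi_0$, by a unique isomorphism. In particular, $\cW\to X$ is versal at $\xi_0$, and $H^0(W,\Theta_W)=0$.}

We first recall why blowing up loses no information.

\tpoint{Lemma}\label{blowup}
{\em Let $V$ be smooth, and let $\pi:\tilde V\to V$ be the blow-up of a smooth subscheme $Z$ whose components have codimension at least $2$. Then blowing up is an equivalence $\Def(V,Z)\to\Def(\tilde V)$.}

\bpf
There is an exact sequence $0\to\Theta_{\tilde V}\to\pi^*\Theta_V\to\cQ\to0$, where $\cQ=\pi^*N_{Z/V}/\oh(-1)$ is the universal quotient bundle on the exceptional divisor \cite[Lemma~15.4]{fulton}. We have $\mathbf{R}\pi_*\pi^*\Theta_V=\Theta_V$. We also have $\mathbf{R}\pi_*\cQ=N_{Z/V}$, since $\oh(-1)$ has no cohomology on the fibres over $Z$. Hence $\mathbf{R}\pi_*\Theta_{\tilde V}=\Theta_V\langle Z\rangle$, and (D3) applies.
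\epf

\noindent{\em Proof of Theorem~\ref{rational}.}
We use $Z_v$, $Z'_v$ for the fibres at $\xi_0$. Apply Lemma~\ref{blowup} twice, and recall that $H^1(Y,\Theta_Y)=0$. We find that any deformation of $W$ is obtained from $Y_R$ by blowing up sections $q_{e,R}$, and then blowing up flat deformations $\cZ'_v$ of the $Z'_v$. Acting by $\PGL_3(R)\times\PGL_{s+1}(R)$, we can arrange two things. The second coordinate of each $q_{e,R}$ is $o_e$. And for each of the four marked points $p$, the first coordinate of $q_{e,R}$ is the standard one for one chosen edge $e\ni p$.

Fix $v$. The variety $Z'_v$ is a blow-up of $\Lambda_v\times M_v$ at points, so on it $H^1(\oh(1,0))=0$ and $H^0(\oh(1,0))=H^0(\Lambda_v,\oh(1))$. By (D1) and Nakayama's lemma,
$$H^0(\PP^2_R,\oh(1))\longrightarrow H^0(\cZ'_v,\oh(1,0))$$
is a surjection of free $R$-modules. Its kernel defines a point or line $\Lambda_{v,R}$ lifting $\Lambda_v$. In the same way $\oh(0,1)$ gives a linear space $M_{v,R}$ lifting $M_v$. Thus $\cZ'_v$ maps into $Z_{v,R}=\Lambda_{v,R}\times M_{v,R}$.

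Let $e\ni v$. The exceptional divisor over $q_{e,R}$ cuts out a nonempty Cartier divisor on $Z'_v$. By (D2) its intersection with $\cZ'_v$ is flat over $R$, hence faithfully flat over $q_{e,R}\cong\Spec R$. The equations of $Z_{v,R}$ vanish on this intersection, so
$$q_{e,R}\subset\Lambda_{v,R}\times M_{v,R}\qquad\text{whenever } e\ni v.$$
The second coordinate shows that $M_{v,R}$ is the span of the $o_e$ with $e\ni v$. The first coordinate shows, for $e=\{p,l\}$, that $q_{e,R}=\Lambda_{p,R}\times o_e$ and $\Lambda_{p,R}\subset\Lambda_{l,R}$. So the $\Lambda_{v,R}$ form a point $\xi\in I_\Gamma(R)$ lifting $\xi_0$. It lies in the open subscheme $X$.

Away from the exceptional divisors, $\cZ'_v$ is contained in $Z_{v,R}$, and so equals it by (D2). Both $\cZ'_v$ and the strict transform of $Z_{v,R}$ are $R$-flat with integral closed fibre. Each is therefore the scheme-theoretic closure of this common open part, and they coincide. Thus the deformation is $\cW_\xi$.

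Finally, by Lemma~\ref{blowup} an isomorphism of deformations $\cW_\xi\to\cW_{\xi'}$ comes from an automorphism of $Y_R$ that is trivial modulo $\fm$ and carries one configuration to the other. By (D1) it preserves $\oh(1,0)$ and $\oh(0,1)$, so it lies in $\PGL_3(R)\times\PGL_{s+1}(R)$. It fixes both frames, so it is the identity, and $\xi=\xi'$.
\epf

\section{Hypersurface sections: proof of {\bf M2a--c} and {\bf M3}}

\bpoint{Models}\label{model}
Call a smooth connected projective variety $V$ a {\em model} if:
\begin{enumerate}
\item[(i)] it is the fibre at $t$ of a smooth projective family $\cV\to T$ that is versal at $t$, where $(T,t)$ is smooth over $(X,\xi_0)$;
\item[(ii)] $H^0(V,\Theta_V)=H^1(V,\oh_V)=0$, and the \'etale fundamental group of $V$ is trivial.
\end{enumerate}
The variety $W$ is a model. Indeed, Theorem~\ref{rational} gives (i) and $H^0(\Theta_W)=0$; smooth blow-ups do not change $H^1(\oh)$; and smooth projective rational varieties are simply connected \cite[XI.1.2]{sga1}.

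We will also use Grothendieck's Lefschetz theorem \cite[XII.3.5]{sga2}: a smooth very ample divisor in a smooth projective variety of dimension at least $3$ has the same \'etale fundamental group as that variety.

\tpoint{Proposition}\label{slice}
{\em A model $V$ of dimension at least $3$ contains a divisor $S$ that is a model with trivial automorphism group scheme. The family in {\rm (i)} for $S$ can be chosen so that all its fibres have very ample canonical bundle.}

\bpf
Shrink $T$ so that $\cV$ has a relatively very ample line bundle $\cH$, and put $H=\cH|_V$. Embed $V$ by $|H|$, and choose $c$ so that it is cut out by forms of degree $c$. For a large integer $m$ invertible in $k$, put
$$\cL=\cH^m\otimes\omega_{\cV/T}^{-1},\qquad L=\cL|_V.$$
By Serre vanishing and duality, we may assume that $L$ is very ample, has no higher cohomology, and satisfies
\begin{equation}\label{vanish}
H^i(V,F\otimes L^{-1})=0\qquad\text{for } i\leq2 \text{ and } F=\oh_V,\ \Theta_V,\ H,\ H^c.
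\end{equation}
Let $S\in|L|$ be general. It is smooth, connected and simply connected, and $H^1(\oh_S)=0$ by \eqref{vanish}.

{\em Deformations.} By \eqref{vanish} and the sequence
$$0\to\Theta_V\otimes L^{-1}\to\Theta_V\langle S\rangle\to\Theta_S\to0,$$
the map $H^i(\Theta_V\langle S\rangle)\to H^i(\Theta_S)$ is bijective for $i=0,1$ and injective for $i=2$. Hence $H^0(\Theta_S)=0$, and $\Def(V,S)\to\Def(S)$ is an equivalence by (D3).

After shrinking $T$, the sections of $\cL$ on the fibres form a vector bundle over $T$. Let $T'$ be the open subset of its total space where the section defines a smooth divisor. Then $T'$ is smooth over $X$. It carries a family of divisors, whose canonical bundles are restrictions of $\cH^m$ by adjunction, and so are very ample.

This family is versal at an equation of $S$. To see this, take an $R$-point of $T'$ and a lifting $(V',S')$ of the corresponding pair to $R'$. By versality of $\cV$, the variety $V'$ comes from a lifting of the point of $T(R)$. By (D1), $\oh(S')$ is the pullback of $\cL$. So $S'$ is the zero scheme of a section of $\cL$, and after scaling by a unit of $R'$ this section lifts the given one. Thus $S$ is a model.

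{\em Automorphisms.} Let $g$ be an automorphism of $S$. It preserves $K_S=H^m|_S$, so the $m$-th power of $g^*(H|_S)\otimes H^{-1}|_S$ is trivial. Since $m$ is invertible and $S$ is simply connected, this line bundle is itself trivial. By \eqref{vanish}, $H^0(V,H)=H^0(S,H)$, so $g$ extends to a projective transformation. By \eqref{vanish} again, $S$ and $V$ lie on the same forms of degree $c$. Hence that transformation preserves $V$.

The projective transformations preserving $V$ form a group of finite type. They induce only finitely many automorphisms of $V$, because $H^0(\Theta_V)=0$. Each one other than the identity moves some point, and hence moves some member of the very ample system $|L|$. None of them therefore preserves the general member $S$, and $g=1$. As $H^0(\Theta_S)=0$, the automorphism group scheme is trivial.
\epf

\bpoint{Proof of M2a--c and M3}\label{pfM3}
Given $n\geq2$, choose $\Gamma$ with more than $n$ edges. Starting from $W$, apply Proposition~\ref{slice} until the dimension is $n$. We obtain an $n$-fold $S$ with very ample canonical bundle and no automorphisms, and a versal family whose base $(T,t)$ is smooth over $(X,\xi_0)$. This proves (a).

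Let $\cM$ be the stack of smooth projective $n$-folds with ample canonical bundle. The morphism $T\to\cM$ is smooth at $t$. Its image thus contains a neighbourhood of $[S]$, on which the canonical bundle is very ample.

The Matsusaka--Mumford theorem \cite{mm} says that an isomorphism between the generic fibres of two smooth polarized families over a discrete valuation ring extends, provided the closed fibres are not ruled. So the automorphism group scheme over $\cM$ is proper. It is also affine, and hence finite. Being trivial at $[S]$, it is trivial nearby. A neighbourhood of $[S]$ in $\cM$ is therefore an algebraic space, and is open in the coarse moduli space. This proves (b) and (c). \qed

\section{General projections: proof of {\bf M2d} and {\bf M5}}\label{projections}

From now on $S$ is the surface given by \ref{pfM3} with $n=2$. Let $L=K_S^a$, with $a$ so large that $L$ is very ample, its sections have arbitrary $3$-jets at any three distinct points, and
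\begin{equation}\label{twists}
H^1(S,L^j)=H^1(S,\Theta_S\otimes L^j)=0\qquad\text{for all } j\neq0.
\end{equation}
Let $f:S\to\PP^r$, $r\geq 2$, be given by $r+1$ general sections of $L$. It is a finite morphism. In a deformation of $f$, the surface varies and the target is fixed.

\tpoint{Lemma}\label{maps}
{\em The moduli stack of maps from surfaces to $\PP^r$ is smooth over $\cM$ at $f$. Hence it has the type of $(X,\xi_0)$ there.}

\bpf
For a deformation $f_R:S_R\to\PP^r_R$ we have $f_R^*\oh(1)\cong\omega_{S_R/R}^a$ by (D1). This line bundle extends to every lifting of $S_R$ to $R'$, and its $r+1$ sections lift by (D1).
\epf

\tpoint{Proposition}\label{forms}
{\em The map $f$, and each deformation of it over $R$, has the following form.
\begin{enumerate}
\item[(a)] If $r=5$, it is an embedding.
\item[(b)] If $r=4$, it is an embedding except over finitely many points. Over each of these it has two branches, which in suitable formal coordinates are the planes $z=w=0$ and $x=y=0$.
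\item[(c)] If $r=2$ and $6\neq0$ in $k$, it is finite and flat. In suitable formal coordinates $u,v$ at any point of $\PP^2$, it is a disjoint union of trivial sheets and at most one of the following:
$$\text{a fold } y^2=u;\qquad\text{two folds } y_1^2=u,\ y_2^2=v;\qquad\text{a pleat } y^3+uy+v=0.$$
\end{enumerate}}

\bpf
The $3$-jets of $f$ at $j\leq3$ distinct points depend smoothly on the sections. So a condition of codimension greater than $2j$ on these jets holds nowhere, for general $f$.

For $r=4,5$, non-injectivity of $df$ has codimension $r-1>2$. Two points having the same image is a condition of codimension $r$, which gives (a). For $r=4$, a double point with non-transverse branches has codimension $5>4$, and a triple point has codimension $8>6$. This gives (b) over $k$. Over $R$, each branch is still defined by two equations, and the four equations are still coordinates.

Let $r=2$. Then $f$ is flat, being a finite map of smooth surfaces. Vanishing of $df$ has codimension $4$, so does not occur. Given up to three points with the same image, we can therefore choose affine coordinates on $\PP^2$ so that near each of them $f=(x,g(x,y))$, in local coordinates $x,y$. With the first component fixed, the Taylor coefficients of the functions $g$ are independent parameters. The ramification curve is $g_y=0$. The following conditions are excluded:
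\begin{itemize}
\item $g_y=g_{yy}=0$ at a point where also $g_{yyy}=0$ or $g_{xy}=0$ (codimension $3>2$);
\item two ramification points with the same image, where either $g_{yy}=0$ at one of them or the images of $df$ agree (codimension $2+2+1>4$);
\item three ramification points with the same image (codimension $4+3>6$).
\end{itemize}
So at a ramification point $p$ the fibre is $k[y]/(y^\mu)$ with $\mu=2$ or $3$, and $\widehat\oh_{S,p}$ has basis $1,\dots,y^{\mu-1}$ over the completed local ring of $\PP^2$. Completing the square or cube, we may take the equation of $y$ to be
$$y^2=\beta\qquad\text{or}\qquad y^3+\alpha y+\beta=0,$$
where $\alpha,\beta$ are formal functions on $\PP^2$ vanishing at $f(p)$. As $S$ is smooth, $d\beta\neq0$ at $f(p)$. On the other hand $f^*\beta\in\fm_p^2$, so $d\beta$ annihilates the image of $df$.

If there are two folds, their images of $df$ differ, so their two functions $\beta$ are coordinates. If $\mu=3$, the ramification curve is smooth at $p$ because $g_{xy}\neq0$. It is also given by $3y^2+\alpha=0$, so $f^*\alpha\notin\fm_p^2$. Hence $\alpha,\beta$ are coordinates. This proves (c) over $k$.

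A deformation of $f$ is again finite and flat. Lift $y$ and complete the square or cube once more. The new coefficients lift the old ones, so they are again coordinates.
\epf

For $r=4$ let $B$ be the image of $f$. For $r=2$ let $B$ be the branch curve, defined by the discriminant of $f_*\oh_S$. By Proposition~\ref{forms}, $B$ is reduced, and each deformation $f_R$ gives a flat deformation $B_R$. In suitable formal coordinates at a singular point, the ideal of $B_R$ is
\begin{equation}\label{standard}
(xz,xw,yz,yw),\qquad(uv),\qquad\text{or}\qquad(4u^3+27v^2).
\end{equation}
For $r=2$, deformations with these local equations are called {\em equisingular}. They are the deformations parametrized by the Severi variety, with the scheme structure of \cite{wahl}. Step 2 below shows that they are exactly the deformations whose singular scheme is flat. In particular the Severi variety exists over $\Z[1/6]$, as part of a flattening stratification.

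The case $r=4$ of the next result is used in \cite{vakil}. The case $r=2$ is Wahl's theorem \cite{wahl} in characteristic $0$. One argument proves both.

\tpoint{Proposition}\label{image}
{\em The map $f_R\mapsto B_R$ is a bijection from deformations of $f$ to embedded deformations of $B$ if $r=4$, and to equisingular embedded deformations of $B$ if $r=2$.}

\bpf
Let $N_f$ be the cokernel of $\Theta_S\to f^*\Theta_{\PP^r}$. Let $N'$ be the image of $\Theta_{\PP^r}$ in the normal sheaf $N_B$.

{\em Step 1: the map $\Theta_{\PP^r}\to f_*N_f$ is surjective, with the same kernel as $\Theta_{\PP^r}\to N'$.}
This is immediate away from the singular points of $B$. At those points we check surjectivity after completion.
\begin{itemize}
\item At a double point, $f_*N_f=k[[x,y]]\{\partial_z,\partial_w\}\oplus k[[z,w]]\{\partial_x,\partial_y\}$. An element is the image of the vector field given by the same expression.
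\item At two folds, $f_*N_f=k[[v]]\partial_u\oplus k[[u]]\partial_v$, and the same remark applies.
\item At a pleat, $f_*N_f=k[[y]]\partial_v$, with $u=-3y^2$ and $\partial_u=y\partial_v$. So $\partial_v$ and $\partial_u$ generate it over $k[[u]]$.
\end{itemize}
Neither $f_*N_f$ nor $N_B$ has a nonzero section with finite support. The two kernels agree outside a finite set, so they agree everywhere.

{\em Step 2: moving $B$.}
Suppose that $B_R$ has a local lifting $B'$ to $R'$ of the form \eqref{standard}. The other liftings differ from $B'$ by sections of $N_B$. We claim that those allowed in the Proposition are exactly the ones that differ by sections of $N'$.

For $r=4$ the claim is that $N'=N_B$. A section of $N_B$ near a double point gives normal vector fields on the two punctured branches. These extend across the punctures, so they come from $\Theta_{\PP^4}$ by Step 1.

For $r=2$ work formally at a singular point. Let $B'$ have equation $F=uv$ or $4u^3+27v^2$, and let another lifting have equation $F+\eps h$. The image $J\subset k[[u,v]]$ of $(F_u,F_v)$ is $(u,v)$ or $(u^2,v)$, and $h$ defines a section of $N'$ exactly when $h\in J$. If $h\in J$, the new lifting is obtained from $B'$ by a change of coordinates, so it is equisingular. If it is equisingular, its singular scheme is flat over $R'$.

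It remains to show that this flatness forces $h\in J$. Let $D=u\partial_u$ for the node, and $D=\frac13u\partial_u+\frac12v\partial_v$ for the cusp, so that $DF=F$. The ideal of the singular scheme contains $(1-D)(F+\eps h)=\eps(1-D)h$. By flatness, $(1-D)h\in J$. But $1-D$ acts invertibly on $k[[u,v]]/J$: its eigenvalues are $1$ for the node, and $1,\frac23$ for the cusp. So $h\in J$.

{\em Step 3: comparison.}
Over an affine open subset of $\PP^r$, both $S_R$ and $f_R$ lift to $R'$. The liftings have no automorphisms, since $\Theta_S\to f^*\Theta_{\PP^r}$ is injective, and their isomorphism classes form a torsor under $f_*N_f$. For a vector field $\theta$, the automorphism $1+\eps\theta$ of the target translates a lifting of $f_R$ by the image of $\theta$ in $f_*N_f$. It translates the associated lifting of $B_R$ by the image of $\theta$ in $N'$. By Steps 1 and 2, liftings of $f_R$ correspond bijectively to allowed liftings of $B_R$. These local bijections glue. Induction on the length of $R$ completes the proof.
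\epf

\bpoint{Proof of M2d and M5}
For $r=5$, the stack of maps is the Hilbert scheme near $f$. For $r=2$, the map $f$ and its deformations are simply branched covers by Proposition~\ref{forms}(c). So Lemma~\ref{maps} gives the first half of {\bf M2d}, and {\bf M5a}.

The assignment $f\mapsto B$ is a morphism on a neighbourhood of $f$ in the stack of maps. For $r=4$, the cokernel of $\oh_{\PP^4}\to f_*\oh$ is flat over the base to all orders at $f$, and hence near $f$. The images there form a flat family. For $r=2$, the discriminant is a morphism to the space of plane curves. It factors through the Severi variety to all orders at $f$, and hence near $f$. By Proposition~\ref{image} these morphisms are smooth at $f$. This gives the second half of {\bf M2d}, and {\bf M5b}. \qed

\section{The remaining parts of Theorem~\ref{main}}

Embed $S$ in $\PP^5$ as in Section~\ref{projections}.

\bpoint{Proof of M1}
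The idea is that of Fantechi and Pardini \cite{fp2}. Let $C\in|\oh_S(\ell)|$ be a smooth curve, with $\ell$ so large that
$$H^1(S,\oh_S(\ell))=H^1(S,N_{S/\PP^5}(-\ell))=0.$$
We show that both projections from the Hilbert scheme of flags in $\PP^5$ are smooth at $C\subset S$. Let $C_R\subset S_R$ be a deformation of the flag.

First suppose that $S_R$ has been lifted to $R'$. By (D1), the divisor $C_R$ is the zero scheme of a section of $\oh_{S_R}(\ell)$, and this section lifts. So the flag lifts.

Next suppose that $C_R$ has been lifted to $C_{R'}$. Locally $S_R$ is defined by three equations, which lie in the ideal of $C_R$. Lifting them to the ideal of $C_{R'}$ gives a local lifting of $S_R$ containing $C_{R'}$. Such liftings form a torsor under the sheaf of sections of $N_{S/\PP^5}$ that vanish on $C$. This sheaf is $N_{S/\PP^5}(-\ell)$, whose $H^1$ is zero. So again the flag lifts.

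Thus {\bf M1a} follows from {\bf M2d}. Near an embedding, the space of maps is the Hilbert scheme, which gives {\bf M1b}. For large $\ell$ the curve $C$ spans $\PP^5$. The space of nondegenerate maps to $\PP^5$ is a $\PGL_6$-torsor over the base-point-free locus of $\mathcal{G}^5_d$, which gives {\bf M1c}.

No ambiguity arises between stacks and coarse spaces here. For large $\ell$ the equations of $C$ of low degree cut out $S$. A projective transformation preserving $C$ then preserves $S$, and so is the identity. \qed

\bpoint{Proof of M4}\label{chow}
As in \cite{vakil}, we use the following comparison \cite[I.6.3 and I.6.6.1]{kollar}. Near a seminormal point of the Hilbert scheme there is a morphism to the Chow variety. It is a local isomorphism if the point represents a geometrically reduced normal subscheme of pure dimension.

Seminormality depends only on the singularity type \cite{gt}. So if $(X,\xi_0)$ is seminormal, the comparison applies at $[C]$ and $[S]$, and {\bf M4} follows from {\bf M1a} and {\bf M2d}. \qed

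\bpoint{Proof of M6}
Following \cite{vakil}, where R.~Thomas is credited for this step, we use the ideal sheaf $\cI$ of $S\subset\PP^5$. It is torsion-free of rank $1$, and so stable.

Let $\cI_R$ be a flat deformation of $\cI$, and put $U=\PP^5\setminus S$. As $S$ has codimension $3$, we have $H^1(U,\oh)=H^1(\PP^5,\oh)=0$. By (D1), the line bundle $\cI_R|_U$ is trivial. A trivialization lifting the given one is unique up to a unit of $R$. Since regular functions extend across $S$, it extends to a map $\cI_R\to\oh_{\PP^5_R}$ lifting the inclusion of $\cI$. By (D2) this map is injective with flat cokernel.

So $\cI_R$ is the ideal of a unique embedded deformation of $S$, and its automorphisms are scalars. The Hilbert scheme is therefore smooth at $[S]$ over the stack of stable sheaves. That stack is a $\mathbb{G}_m$-gerbe over the moduli space, so {\bf M6} follows from {\bf M2d}. \qed

\bpoint{Proof of M7}
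We use the cone, as Vakil does, with the method of Schlessinger \cite{schlessinger}. Let
$$Q=\Spec\bigoplus_{j\geq0}H^0(S,L^j),$$
and let $U$ be the complement of the vertex. Then $\pi:U\to S$ is the $\mathbb{G}_m$-torsor with $\pi_*\oh_U=\bigoplus_{j\in\Z}L^j$. Hence $H^0(U,\oh)=H^0(Q,\oh)$. Also $H^1(U,\oh)=0$, by \eqref{twists} and $H^1(\oh_S)=0$. So $Q$ has depth $3$ at the vertex, which is an isolated normal Cohen--Macaulay threefold singularity. As $Q$ is affine and smooth elsewhere, it has the same versal deformation space as this singularity.

Restriction $\Def(Q)\to\Def(U)$ is an equivalence. Its inverse is $U_R\mapsto\Spec H^0(U_R,\oh)$: this is flat by (D1), and the two constructions are inverse by (D2).

Let $\cE$ be the Atiyah extension of $\Theta_S$ by $\oh_S$ attached to $L$, that is, the sheaf of invariant vector fields on $U$. Then
$$H^i(U,\Theta_U)=\bigoplus_{j\in\Z}H^i(S,\cE\otimes L^j).$$
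The morphism $\Def(S,L)\to\Def(U)$ induces the inclusion of the summand $j=0$. This is injective for $i=2$, and bijective for $i=1$ by \eqref{twists}. So the morphism is smooth by (D3).

Finally, by (D1), the only extension of $L$ to a deformation of $S$ is $\omega^a$. The versal family over $(T,t)$ from \ref{pfM3}, equipped with $\omega^a$, is therefore versal for $(S,L)$. The associated family of cones is then versal for $Q$. This proves {\bf M7}, and completes the proof of Theorem~\ref{main}. \qed

}

\end{document}
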